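\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\bf\Large Baryon production by superheavy bosons with arbitrary branching
ratios: solution of the complete kinetic model with a uniform error estimate}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The relativistic kinetic model of baryon production is solved to first order in
$CP$ violation for any number of decay channels and any branching ratios. The
momentum dependence, the quantum statistics and the asymmetry between $X$ and
$\bar X$ are retained. The solution is a convergent series of quadratures. It
agrees with that of a finite system of ordinary differential equations to
relative accuracy $O(\min(K,1/K))$, where $K$ is the total decay parameter,
uniformly in the branching ratios. For two channels this gives a closed formula
for the baryon asymmetry.
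\end{abstract}

\section{Introduction}

In \cite{I} Ignat'ev and Alsmadi formulated a model of baryogenesis in which the
momentum distribution of the superheavy $X$-bosons is found from the kinetic
equation. In \cite{II} they expressed the final baryon number by quadratures, and
in \cite{III} they evaluated it numerically. Their solution is for two channels
with equal branching ratios, and it discards the difference between the
distributions of $X$ and $\bar X$. Formulas of \cite{I} are cited below as (I.N).

In general this difference acts back on the fermions. The effect has been studied
with momentum-integrated equations, both in unified models \cite{FOT,HKRW} and for
scalar triplets \cite{HRS,HKO,ADH}. Hambye, Raidal and Strumia \cite{HRS} showed
that one slow channel suppresses washout even if the total width is large.
Reference \cite{ADH} adds flavours and spectator reactions and gives a formal
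integration. These works rest on numerical solutions and on estimates in limiting
cases. The momentum-dependent computations \cite{BH,HPW} and the analytic
treatments \cite{BDP,BW} concern a self-conjugate particle, for which the effect
is absent. We know of no solution for a charged boson with a controlled error,
even for the integrated equations. Here we obtain:
\begin{enumerate}
\item the exact solution (\ref{Qexact}), (\ref{series}) for arbitrary channels;
\item a reduced equation (\ref{reduced}), with an error estimate (\ref{main})
that holds for slow channels, fast channels and any mixture of them;
\item for two channels, the bound $|\kappa|\le1$ on the efficiency and the
closed formula (\ref{two});
\item the strong washout law (\ref{strong}) for any number of channels.
\end{enumerate}
The elimination of a fast intermediate species is a classical idea; see
\cite{CW,FS} for rigorous results in other settings. The difficulty here is that
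the partial widths are mutually unrelated, the equilibrium changes with time, and
the error must be small compared with an answer that itself tends to zero.

\section{Weak violation of charge symmetry with arbitrary decay channels}

As in \cite{II}, the background is radiation dominated and is not affected by the
$X$-bosons. Put
\[
z=m_X/T,\qquad y=p/T,\qquad E=\sqrt{y^2+z^2},\qquad d\nu=y^2dy .
\]
A prime denotes $\partial/\partial z$ at fixed $y$. Let $K$ be the total width
divided by the Hubble rate at $T=m_X$.\footnote{In the notation of \cite{II},
$z=\sigma\sqrt\eta$, $y=\sigma\xi$ and $K=\sigma^{-2}$. The functions $\beta$ and
$\gamma$ below are $2\beta_0$ and $\partial\Phi/\partial z$.}

The boson $X\ne\bar X$ has $g_X$ internal states. In channel $\alpha$ it decays
into two massless fermions. The branching ratio is $r_\alpha+\Delta_\alpha/2$ for
$X$ and $r_\alpha-\Delta_\alpha/2$ for $\bar X$, where $r_\alpha>0$,
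$\sum r_\alpha=1$ and $\sum\Delta_\alpha=0$.

Let the light species $i$ have $g_i$ states and chemical potential $T\mu_i$. Half
of its net density, in units of $g_XT^3/2\pi^2$, is $q_i=\chi_i\mu_i$ with
$\chi_i=\pi^2g_i/6g_X$. For vectors labelled by species we use the scalar product
$u\cdot u'=\sum u_iu_i'/\chi_i$. Let $v_\alpha$ list the net numbers of light
particles created in channel $\alpha$. Then $v_\alpha\cdot q$ is the sum of the
reduced chemical potentials of the two products.\footnote{Fast spectator
reactions are included by projecting all $v_\alpha$ orthogonally to the vectors
of those reactions. For a light boson $\chi_i$ is doubled. Nothing below depends
on the particular form of the $v_\alpha$.}

Equations (I.40), (I.42) take the form
\begin{gather}
f_X'=-\sum_\alpha J_\alpha,\qquad f_{\bar X}'=-\sum_\alpha\bar J_\alpha,\qquad
q'=\frac12\sum_\alpha v_\alpha\int(J_\alpha-\bar J_\alpha)\,d\nu,\label{model}\\
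J_\alpha=\frac{Kz^2}{E}\Bigl(r_\alpha+\frac{\Delta_\alpha}2\Bigr)
\bigl\langle f_X(1-n_1)(1-n_2)-(1+f_X)n_1n_2\bigr\rangle .\notag
\end{gather}
Here $n_1,n_2$ are the Fermi functions of the products at the energies
$k_{1,2}=(E\pm sy)/2$, and $\langle\cdot\rangle$ is the average over
$-1\le s\le1$. In $\bar J_\alpha$ one replaces $f_X$ by $f_{\bar X}$ and reverses
the signs of $\Delta_\alpha$ and of the chemical potentials. The initial state at
$z=0$ is the symmetric equilibrium (I.43).

At zeroth order in $\Delta_\alpha$ we have $f_X=f_{\bar X}=f=f_0+\delta f$, with
$f_0=(e^E-1)^{-1}$ and, as in \cite{II},
\begin{equation}\label{deltaf}
\delta f'=-\gamma\,\delta f-f_0',\qquad \gamma=\frac{Kz^2\beta}{E},\qquad
\beta=\langle1-n_1-n_2\rangle .
\end{equation}
From now on $n_1,n_2$ are taken at zero chemical potential. Since $f_0'\le0$,
\begin{equation}\label{sumrule}
0\le\delta f\le f_0(y,0),\qquad\int_0^\infty\gamma\,\delta f\,dz=f_0(y,0).
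\end{equation}

The derivative of the average in $J_\alpha$ with respect to the reduced chemical
potential of either product is
$-\langle n_1(1-n_1)(f+n_2)\rangle=:-\beta h$. The identity
$f_0(1-n_1-n_2)=n_1n_2$ gives
\begin{equation}\label{h}
h=h_0+h_1,\qquad h_0=f_0(1+f_0),\qquad
h_1=\frac{\langle n_1(1-n_1)\rangle}{\beta}\,\delta f\ge0 .
\end{equation}
The term $h_1$ is the nonequilibrium part of Pauli blocking; its analogue for a
heavy neutrino appears in \cite{HPW}. With $\varphi=(f_X-f_{\bar X})/2$ we find at
first order
\[
\tfrac12(J_\alpha-\bar J_\alpha)=\gamma\bigl[r_\alpha(\varphi-h\,v_\alpha\cdot q)
+\tfrac12\Delta_\alpha\delta f\bigr].
\]

Introduce the mean and the covariance of the channel vectors, and the $CP$-odd
vector:
\[
\bar v=\sum r_\alpha v_\alpha,\qquad
C=\sum r_\alpha(v_\alpha-\bar v)(v_\alpha-\bar v)^T,\qquad
\varepsilon=\tfrac12\sum\Delta_\alpha v_\alpha .
\]
Transposition refers to our scalar product. Put also
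\begin{gather*}
b=|\bar v|^2,\qquad\mu=\bar v\cdot q,\qquad x=\int\varphi\,d\nu,\qquad
Q=q+\bar vx,\\
S=\int\gamma\,\delta f\,d\nu,\qquad w=\int\gamma h\,d\nu,\qquad
\Omega(z)=\int_z^\infty w\,ds .
\end{gather*}
Thus $Q$ counts each excess $X$ with the mean charges of its products. By
(\ref{sumrule}), $\int_0^\infty S\,dz={\cal N}:=2\zeta(3)$. The finiteness of
$\Omega(0)$ is checked in Section~\ref{sec:dev}. The first-order part of
(\ref{model}) is now
\begin{equation}\label{lin}
Q'=S\varepsilon-wCq,\qquad\varphi'=-\gamma(\varphi-h\mu),\qquad
Q|_{z=0}=0,\quad\varphi|_{z=0}=0 .
\end{equation}
Both $\varepsilon$ and $Q$ lie in the range $V$ of $C$, which is spanned by the
differences of the $v_\alpha$. We assume $V\ne0$ and denote by $\lambda$ the
smallest eigenvalue of $C$ on $V$.

Substitute $q=Q-\bar vx$ and integrate each equation in (\ref{lin}):
\begin{gather}
Q(z)=Q_c(z)+\int_0^ze^{-C(\Omega(s)-\Omega(z))}C\bar v\,w(s)x(s)\,ds,
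\label{Qexact}\\
Q_c(z)=\int_0^zS(s)\,e^{-C(\Omega(s)-\Omega(z))}\varepsilon\,ds,\qquad
x(z)=\int_0^zL(z,s)\mu(s)\,ds,\notag\\
L(z,s)=\int\gamma(y,s)h(y,s)\,e^{-\int_s^z\gamma}\,d\nu .\notag
\end{gather}
Let $j(t)=\bar v\cdot Ce^{-Ct}\bar v$. By the spectral theorem $j\ge0$ and
$\int_0^\infty j\,dt\le b$. The relation $\mu=\bar v\cdot Q-bx$ becomes one scalar
Volterra equation, $\mu=\bar v\cdot Q_c+{\cal K}\mu$, with kernel
\[
{\cal K}(z,s)=\int_s^zj(\Omega(u)-\Omega(z))\,w(u)L(u,s)\,du-bL(z,s).
\]
Since $0\le L(z,s)\le w(s)$, this is a difference of two numbers in $[0,bw(s)]$.
Hence the equation has a unique bounded solution,
\begin{equation}\label{series}
\mu=\sum_{n=0}^\infty{\cal K}^n(\bar v\cdot Q_c),\qquad
|{\cal K}^n(\bar v\cdot Q_c)|\le\sqrt b\,{\cal N}|\varepsilon|\,
\frac{(b\,\Omega(0))^n}{n!}.
\end{equation}
Dominated convergence gives $x(\infty)=0$, so $Q(\infty)=q(\infty)$ is the final
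asymmetry of the light particles.

Formulas (\ref{Qexact}), (\ref{series}) solve the problem for all parameters. If
$C\bar v=0$, then $Q=Q_c$, which has the form found in \cite{II}. For two channels
with $|v_1|=|v_2|$ this condition is $r_1=r_2$.

\section{Analysis of the solution}

The series is of little use at large $K$, because $\Omega(0)$ grows like $K$. If
the $X$-bosons followed the fermions instantly, we would have $x=H\mu$ with
\[
H(z)=\int h_0\,d\nu,\qquad H(0)=\pi^2/3 .
\]
This suggests the reduced equation
\begin{gather}
Q_*'=S\varepsilon-w\,CA\,Q_*,\qquad Q_*(0)=0,\label{reduced}\\
A=(1+H\bar v\bar v^T)^{-1}=1-\theta\,\bar v\bar v^T,\qquad
\theta=\frac{H}{1+bH}.\notag
\end{gather}

Throughout, $\lesssim$, $\asymp$ and $O(\cdot)$ involve constants that depend only
on an upper bound $v$ for the norms $|v_\alpha|$. The same holds for the positive
constant $c_0$, which may change from line to line. These constants do not depend
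on $K$, on the $r_\alpha$, or on the numbers of channels and species. Note that
$b\le v^2$ and $\lambda\le\|C\|\le v^2$. Put
\[
\kappa_0(k)=\frac1{(1+k)\ln(2+k)} .
\]

\medskip\noindent{\bf Main estimate.} {\it Let $M$ and $M_*$ be the linear maps of
$V$ that send $\varepsilon$ to $Q(\infty)$ and to $Q_*(\infty)$. For all $K>0$ and
all branching ratios,}
\begin{equation}\label{main}
\|M-M_*\|\lesssim\min(K,K^{-1})\,\kappa_0(\lambda K),\qquad
\|M_*\|\gtrsim\kappa_0(\lambda K).
\end{equation}

So the relative error is small whenever the {\it total} width is large, whatever
the partial widths are. The proof occupies Sections
\ref{sec:dev}--\ref{sec:err}.

\subsection{Deviation of the $X$-bosons from equilibrium}\label{sec:dev}

The statistical factor can be written as
\[
\beta=\int_0^1\frac{\sinh(E/2)\,ds}{\cosh(E/2)+\cosh(sy/2)} .
\]
Let $D=-h_0'/h_0=(z/E)\coth(E/2)$. From this representation,
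\begin{equation}\label{beta}
\tfrac12\tanh\tfrac E2\le\beta\le\tanh\tfrac E2,\qquad
\gamma\asymp\frac{Kz^2}{1+E},\qquad|(\ln(\beta/E))'|\le D .
\end{equation}
Also $e^{-E}\le h_0\lesssim(1+y^{-2})e^{-E}$ and
$h_1\lesssim(1+E^{-1})\delta f$. Put $\omega(z)=(1+z)^{3/2}e^{-z}$. For each fixed
$n$,
\begin{equation}\label{mom}
\int(1+E)^ne^{-E}d\nu\asymp\int(1+D)(1+y^{-2})(1+E)^ne^{-E}d\nu
\asymp(1+z)^n\omega .
\end{equation}
At large $z$ this is Laplace's method. At small $z$ one uses $D\le1+2z/E^2$ and
$\int_0^\infty zE^{-2}dy=\pi/2$.

Write $w=w_0+w_1$ according to (\ref{h}), and put $H_1=\int h_1d\nu$ and
$\delta N=\int\delta f\,d\nu$. By (\ref{beta}) and (\ref{mom}),
\begin{equation}\label{eq0}
H\asymp\omega,\qquad|H'|\lesssim\omega,\qquad w_0\asymp\frac{Kz^2\omega}{1+z}.
\end{equation}
Since $n_1\le e^{-(E-y)/2}$, we have
$\gamma h_1\le Kz\,e^{-(E-y)/2}f_0(y,0)$, which is integrable in $d\nu\,dz$. Hence
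$\Omega(0)\lesssim K$ for every $K$.

We need the auxiliary positive function $\tilde h$ defined by
\[
\tilde h'=-\gamma(\tilde h-h),\qquad\tilde h(y,0)=h_0(y,0).
\]
Split it as $\tilde h_0+\tilde h_1$, where $\tilde h_i$ is driven by $h_i$ and
$\tilde h_1(y,0)=0$. Since $h_0$ decreases in $z$, we have
$h_0\le\tilde h_0\le h_0(y,0)$ and $\int\gamma(\tilde h_0-h_0)dz\le h_0(y,0)$. Both
$\tilde h_1$ and $\int\gamma\tilde h_1dz$ are at most $\int\gamma h_1dz$, which is
$\lesssim(1+y^{-1})f_0(y,0)$ by (\ref{sumrule}). Therefore, for every $K$,
\begin{equation}\label{tilde}
\tilde h\lesssim(1+y^{-2})e^{-y},\qquad
\int_0^\infty\!\!\int\gamma\,(\tilde h-h)_+\,d\nu\,dz\lesssim1 .
\end{equation}

In the rest of this subsection $K\ge1$. For $z\ge5$ we have
$D/\gamma\le2\coth^2(E/2)/(Kz)<1/2$. Consequently
\begin{equation}\label{lag}
e^{-\int_s^z\gamma}\,h_0(y,s)\le e^{-\frac12\int_s^z\gamma}\,h_0(y,z),
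\qquad5\le s\le z .
\end{equation}
Integrate (\ref{deltaf}) from $z=5$, using $-f_0'=\gamma h_0/(Kz\beta)$ and
$\delta f(y,5)\lesssim(1+y^{-1})h_0(y,5)$. Split the integral at
$z_1=\max(5,z/2)$ and apply (\ref{lag}). This gives
\[
\delta f\lesssim h_0\Bigl[(1+y^{-1})e^{-Y}+\frac1{Kz}\Bigr],\qquad
Y=\frac12\int_{z_1}^z\gamma\,ds .
\]
In particular $h\lesssim(1+y^{-1})h_0$ for $z\ge5$. A second use of (\ref{lag})
then gives $\tilde h\lesssim(1+y^{-2})h_0$ there. For $z\le5$ we use
(\ref{sumrule}) and (\ref{tilde}). Thus for all $z$,
\begin{equation}\label{E1}
h+\tilde h\lesssim(1+y^{-2})e^{-E},\qquad w\asymp w_0,\qquad
\Omega\asymp K(1+z)\omega .
\end{equation}
For $z\ge6$ we have $Y\gtrsim Kz^3/E$, so that
$\delta f\lesssim(1+y^{-1})Eh_0/(Kz^2)$. With $\gamma\le Kz$ and (\ref{mom}) this
yields
\begin{equation}\label{E2}
Kz(\delta N+H_1)+S+w_1\lesssim\omega,\qquad z\ge6 .
\end{equation}
For $z\le6$ we have $Kz^2\lesssim(1+y)\gamma$, and (\ref{sumrule}) yields
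\begin{equation}\label{E3}
\int_0^6\bigl[Kz^2(\delta N+H_1)+S+w_1\bigr]dz\lesssim1 .
\end{equation}
Finally, for any fixed $c_0>0$,
\begin{gather}
\sup_z\,\omega e^{-c_0\lambda\Omega}\lesssim\kappa_0(\lambda K),\notag\\
\int_0^\infty\omega e^{-c_0\lambda\Omega}dz\asymp
\int_1^\infty\omega e^{-c_0\lambda\Omega}dz\asymp\kappa_0(\lambda K).\label{E4}
\end{gather}
Indeed, for $z\ge2$ the variable $s=(1+z)\omega$ satisfies $-ds\asymp s\,dz$ and
$\omega\asymp s/\ln(2+1/s)$, while $\Omega\asymp Ks$. The range $z\le2$ contributes
$O(e^{-c_0\lambda K})$.

\subsection{Uniform bound on the asymmetries}

From (\ref{lin}), $|\varphi|\le\tilde h\sup|\mu|$. Write $\varphi=\tilde hu$ and
consider
\[
F=|q|^2+\int\tilde hu^2d\nu .
\]
Weighting by a positive solution of the same equation is the device of the
general relative entropy method \cite{MMP}. From (\ref{lin}),
\begin{gather*}
(\tilde hu^2)'=-\gamma(\tilde h+h)u^2+2\gamma hu\mu,\\
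(|q|^2)'=2S\,\varepsilon\cdot q-2w\,q\cdot Cq+2\mu\int\gamma(\tilde hu-h\mu)\,d\nu .
\end{gather*}
Adding, we get
\[
F'=2S\,\varepsilon\cdot q-2w\,q\cdot Cq-\int\gamma(\tilde h+h)(u-\mu)^2d\nu
+\mu^2\int\gamma(\tilde h-h)\,d\nu .
\]
The second and third terms are nonpositive, and $\mu^2\le bF$. Gronwall's
inequality and (\ref{tilde}) give, for all $K$ and $z$,
\begin{equation}\label{stab}
|q|\lesssim{\cal N}|\varepsilon|,\qquad
|\varphi|\lesssim{\cal N}|\varepsilon|\,\tilde h .
\end{equation}

\subsection{The exponential factor}

The role of the exponential factor of \cite{II} is played by the solution of the
equation adjoint to (\ref{reduced}). For a unit vector $\ell\in V$ let
\[
\psi'=wAC\psi,\qquad\psi(\infty)=\ell,\qquad\text{so that}\quad
\ell\cdot Q_*(\infty)=\int_0^\infty S\,\varepsilon\cdot\psi\,dz .
\]
Use $t=\Omega(z)\in[0,\Omega(0)]$ as the variable, and put $m=\bar v\cdot C\psi$.
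Then $\psi_t=-C\psi+\theta m\bar v$, whence
\begin{gather}
\psi(t)=e^{-Ct}\ell+\int_0^te^{-C(t-s)}\bar v\,\theta(s)m(s)\,ds,\label{psi}\\
m=m_0+j*(\theta m),\qquad m_0=\bar v\cdot Ce^{-Ct}\ell .\label{m}
\end{gather}
The function $\theta$ increases with $t$ and vanishes at $t=0$. It satisfies
$b\theta\le1-2\tau$, where $2\tau=(1+\pi^2v^2/3)^{-1}$.

Let $\|\cdot\|_p$ be the $L^p(dt)$ norm of a function multiplied by
$e^{\tau\lambda t}$. Expand $j$ and $m_0$ in eigenvectors of $C$. Only eigenvalues
$\ge\lambda$ occur, and the Cauchy--Schwarz inequality gives
\begin{gather}
\|j\|_1\sup\theta\le\frac{1-2\tau}{1-\tau}\le1-\tau,\label{contr}\\
\|m_0\|_1+\|tm_0\|_\infty+\|t\,\partial_tm_0\|_1\lesssim1 .\notag
\end{gather}
Thus (\ref{m}) is a contraction, however widely the eigenvalues of $C$ are spread.

Let $K\ge1$. Then $\theta\asymp\omega\lesssim t/K$ by (\ref{eq0}) and (\ref{E1}).
We claim that
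\begin{equation}\label{smooth}
\|m\|_1\lesssim1,\qquad\|\theta m\|_\infty\lesssim K^{-1},\qquad
\|\theta m_t\|_1\lesssim K^{-1}.
\end{equation}
The first bound follows from (\ref{m}) and (\ref{contr}). The second follows in the
same way after multiplying (\ref{m}) by $\theta$.

For the third, differentiate (\ref{m}). Since $\theta$ vanishes at $t=0$, we have
$m_t=\partial_tm_0+j*(\theta m_t+\theta_tm)$, and so
\[
\tau\|\theta m_t\|_1\le\|\theta\,\partial_tm_0\|_1+\|\theta_tm\|_1 .
\]
The first term on the right is $O(1/K)$. In the range $z\ge6$ we have
$\theta_t\le|H'|/w\lesssim1/K$, and we apply the first bound in (\ref{smooth}). In
the range $z\le6$ we have $\theta\asymp1$, so $e^{\tau\lambda t}|m|\lesssim1/K$ by
the second bound, while $\int\theta_t\,dt\le H(0)$. This proves (\ref{smooth}).

\subsection{Error of the reduced equation}\label{sec:err}

Let first $K\le1$. Then $\Omega(0)\lesssim K$ and $\kappa_0(\lambda K)\asymp1$. By
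(\ref{stab}), and by Gronwall's inequality for (\ref{reduced}), both $Q(\infty)$
and $Q_*(\infty)$ equal ${\cal N}\varepsilon+O(K|\varepsilon|)$. This gives the
first inequality in (\ref{main}).

Now let $K\ge1$, and put $R=x-H\mu$. Then $Q=(1+H\bar v\bar v^T)q+\bar vR$, so
$q=AQ-\bar vR/(1+bH)$. Differentiating $\psi\cdot(Q-Q_*)$ gives the exact identity
\begin{equation}\label{identity}
\ell\cdot(Q-Q_*)(\infty)=\int_0^\infty\frac{m\,wR}{1+bH}\,dz .
\end{equation}
By (\ref{lin}), $\varphi-h_0\mu=-\varphi'/\gamma+h_1\mu$. Therefore
\begin{equation}\label{split}
wR=-\int\frac{w_0}\gamma\,\varphi'\,d\nu+w_0H_1\mu+w_1R .
\end{equation}
The ratio $w_0/\gamma$ does not depend on $K$. By (\ref{beta}) and (\ref{mom}),
\[
\frac{w_0}\gamma+\Bigl|\Bigl(\frac{w_0}\gamma\Bigr)'\Bigr|
\lesssim(1+D)\frac{1+E}{1+z}\,\omega .
\]
Insert (\ref{split}) into (\ref{identity}) and integrate the first term by parts in
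$z$. The boundary terms vanish, because $\varphi(y,0)=0$ and $\omega(\infty)=0$.
Formulas (\ref{stab}), (\ref{E1}) and (\ref{mom}) control the momentum integrals,
and they also give $|R|\lesssim|\varepsilon|\omega$. We obtain
\[
|\ell\cdot(Q-Q_*)(\infty)|\lesssim|\varepsilon|
\Bigl[\int\omega^2|m_t|\,dt+\int(\omega^2+w_0H_1+w_1\omega)|m|\,dz\Bigr].
\]
We estimate the bracket in three parts.
\begin{enumerate}
\item The first integral is
$\lesssim\|\theta m_t\|_1\sup\omega e^{-\tau\lambda\Omega}$.
\item In the second integral, for $z\ge6$, the coefficient of $|m|$ is
$O(\omega^2)$ by (\ref{E2}), and $dz\lesssim|dt|/(K\omega)$. This part is
$\lesssim K^{-1}\|m\|_1\sup\omega e^{-\tau\lambda\Omega}$.
\item For $z\le6$ the coefficient has a bounded integral by (\ref{E3}), and
$|m|\lesssim K^{-1}e^{-\tau\lambda\Omega(6)}$.
\end{enumerate}
By (\ref{smooth}) and (\ref{E4}), each part is $O(\kappa_0(\lambda K)/K)$. Since
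$\ell$ is arbitrary, the first inequality in (\ref{main}) follows.

For the second inequality take $\ell$ with $C\ell=\lambda\ell$. Then
$m_0=\lambda e^{-\lambda t}\,\bar v\cdot\ell$. As $j$ and $\theta$ are nonnegative,
iteration of (\ref{m}) shows that $(\bar v\cdot\ell)\,m\ge0$. By (\ref{psi}),
$\ell\cdot\psi\ge e^{-\lambda t}$, and so
\[
\ell\cdot M_*\ell\ge\int_0^\infty Se^{-\lambda\Omega}dz .
\]
For $K\le1$ the right side is $\gtrsim1$. For $K\ge1$ write
\[
S=S_0-\delta N',\qquad S_0=z\int\frac{h_0}E\,d\nu .
\]
After integration by parts, the term $-\delta N'$ gives a nonnegative contribution.
Moreover $S_0\lesssim\omega$ for all $z$, and $S_0\asymp\omega$ for $z\ge1$. Now
(\ref{E4}) completes the proof of (\ref{main}).

\subsection{Two decay channels}\label{sec:two}

Let $\Delta_1=-\Delta_2=\Delta r$, and put
\[
a=|v_1-v_2|^2,\qquad c=(v_1-v_2)\cdot\bar v,\qquad c^2\le ab .
\]
Here $\lambda=r_1r_2a$ and $Q(\infty)={\cal N}\kappa\,\varepsilon$, which defines
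the efficiency $\kappa$. Let $B_1,B_2$ be the baryon numbers of the two final
states.\footnote{If the spectator reactions violate $B$, read $B-L$ for $B$.} For
the entropy density $s=2\pi^2g_*T^3/45$ we get
\[
\frac{n_B}s=\frac{45\zeta(3)}{2\pi^4}\,\frac{g_X}{g_*}\,\Delta r\,(B_1-B_2)\,\kappa .
\]

{\it For all $K$, all branching ratios and all spectator reactions,
$|\kappa|\le1$. Moreover $\kappa=\kappa_\infty[1+O(\min(K,K^{-1}))]$ uniformly in
$r_1$, where}
\begin{equation}\label{two}
\kappa_\infty=\frac1{2\zeta(3)}\int_0^\infty S_0(z)
\exp\Bigl[-r_1r_2\int_z^\infty w_0\Bigl(a-\frac{c^2H}{1+bH}\Bigr)ds\Bigr]dz .
\end{equation}
This formula contains only equilibrium functions, and $K$ enters it only through
the product $Kr_1r_2$.

We first prove the bound. For $c=0$ it follows from $Q=Q_c$. For $c\ne0$ use
linearity to set $\varepsilon=v_1-v_2$. Put $Q=P_1\varepsilon$, $P_0=-\mu/c$ and
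$P_X=-b\varphi/c$. Then (\ref{lin}) becomes
\begin{gather*}
P_1'=S-r_1r_2w\Bigl[\Bigl(a-\frac{c^2}b\Bigr)P_1-\frac{c^2}bP_0\Bigr],\qquad
P_X'=-\gamma(P_X-bhP_0),\\
P_1+P_0+\int P_X\,d\nu=0 .
\end{gather*}
This is the master equation of a jump process on the states $1$, $0$ and $X(y)$.
Its rates are nonnegative, and it has the source $S$ at $1$ and $-S$ at $0$. Hence
$|P_1|+|P_0|+\int|P_X|d\nu$ grows at a rate at most $2S$. The total mass is zero, so
this sum is at least $2|P_1|$. Thus $|P_1|\le{\cal N}$, that is, $|\kappa|\le1$.

We turn to (\ref{two}). For $K\le1$ both efficiencies are $1+O(K)$ and
$\kappa_\infty\gtrsim1$, so let $K\ge1$. Equation (\ref{reduced}) gives
\[
Q_*(\infty)=\varepsilon\int_0^\infty Se^{-\Lambda}dz,\qquad
\Lambda=r_1r_2\int_z^\infty w\,(a-c^2\theta)\,ds .
\]
Let $\Lambda_0$ be the same exponent with $w_0$ in place of $w$. Since
$2\tau a\le a-c^2\theta\le a$, both exponents are $\asymp\lambda\Omega$. By
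(\ref{E4}), $\kappa_\infty\asymp\kappa_0(\lambda K)$.

By (\ref{E2}) and (\ref{E3}),
$0\le\Lambda-\Lambda_0\lesssim\lambda\omega\lesssim\lambda\Omega/K$. Therefore
\[
0\le\int S_0(e^{-\Lambda_0}-e^{-\Lambda})\,dz\lesssim
K^{-1}\int\omega e^{-c_0\lambda\Omega}dz\lesssim K^{-1}\kappa_0(\lambda K).
\]
Integration by parts gives
\[
0\le\int(S-S_0)e^{-\Lambda}dz\lesssim
\int\delta N\,\lambda w\,e^{-c_0\lambda\Omega}dz .
\]
For $z\ge6$ use $\delta N\lesssim\omega/K$, the supremum bound in (\ref{E4}), and
$\int\lambda we^{-c_0\lambda\Omega}dz\lesssim1$. For $z\le6$ formula (\ref{E3}) gives
a contribution $O(\lambda e^{-c_0\lambda K})$. Both parts are
$O(\kappa_0(\lambda K)/K)$. Together with (\ref{main}), this proves (\ref{two}).

The term with $c^2$ in (\ref{two}) is the effect of the $X$--$\bar X$ asymmetry.
Part of the charge is held in the $X$-bosons, and this reduces the washout.

As an example take a colour-triplet scalar, $g_X=3$, with no spectator reactions.
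Let it decay into a quark doublet and a lepton doublet, or into $\bar u_R\bar d_R$.
The vectors $v_1,v_2$ are orthogonal, and both have squared norm $12/\pi^2$. Hence
\[
a=\frac{24}{\pi^2},\qquad b=\frac{12}{\pi^2}(r_1^2+r_2^2),\qquad
c=\frac{12}{\pi^2}(r_1-r_2).
\]
As $r_1\to0$ the coefficient $a-c^2\theta$ tends to
\[
a\Bigl(1-\frac{2H(z)}{H(0)+4H(z)}\Bigr),
\]
which equals $3a/5$ at high temperature. Thus, when $K\to\infty$ with $Kr_1$ fixed,
(\ref{two}) becomes exact, while the error made by dropping the $X$--$\bar X$
asymmetry tends to a nonzero limit.

\subsection{Strong washout}

Let $\lambda_i$ be the distinct eigenvalues of $C$ on $V$, and let $\varepsilon_i$ be
the projections of $\varepsilon$ on the eigenspaces. Let $z_i$ be the larger root of
$\lambda_iKz^3K_1(z)=1$, where $K_1$ is the modified Bessel function. {\it As
$\lambda K\to\infty$,}
\begin{equation}\label{strong}
Q(\infty)=\sum_i\frac{1+O(z_i^{-2})}{\lambda_iK\,(z_i+\gamma_E)}\,\varepsilon_i
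+O\Bigl(\frac{|\varepsilon|}{(\lambda K)^2\ln\lambda K}\Bigr),
\end{equation}
{\it where $\gamma_E$ is Euler's constant.} At fixed branching ratios the leading
term is $C^{-1}\varepsilon/(K\ln K)$. The scalar law $1/(K\ln K)$ is well known for
a self-conjugate particle \cite{BDP}.

By (\ref{psi}) and the monotonicity of $\theta$,
\[
|\varepsilon\cdot(\psi-e^{-Ct}\ell)|\lesssim
|\varepsilon|\,\omega e^{-\tau\lambda t}\|m\|_1 .
\]
Multiply by $S$, integrate, and use (\ref{E2})--(\ref{E4}). This gives
$|Q_*(\infty)-Q_c(\infty)|\lesssim|\varepsilon|\kappa_0(\lambda K)^2$. By (\ref{main})
and $\lambda\le v^2$, we may therefore replace $Q$ by $Q_c$ in (\ref{strong}).

The calculation of Section~\ref{sec:two}, with the exponent $\lambda_i\Omega$, gives
\begin{gather*}
Q_c(\infty)=\sum_iI(\lambda_iK)\,[1+O(K^{-1})]\,\varepsilon_i,\\
I(k)=\int_0^\infty S_0e^{-kW}dz,\qquad W(z)=\frac1K\int_z^\infty w_0\,ds .
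\end{gather*}
We have $1-\beta\le2e^{-(E-y)/2}\lesssim E^2/z^4$. So at large $z$ both $w_0/K$ and
$zS_0$ equal $z^3K_1(z)[1+O(z^{-2})]$.

Put $G=-\ln(kW)$, and let $z_k$ be the larger root of $kz^3K_1(z)=1$. Then
$G'=1+O(1/z)$ and $G(z_k)=O(1/z_k)$. For $z\ge z_k/2$ it follows that
\begin{gather*}
z=z_k+G+O\bigl((1+|G|)/z_k\bigr),\\
kS_0e^{-kW}dz=\Bigl[\frac1{z_k}-\frac G{z_k^2}
+O\Bigl(\frac{1+G^2}{z_k^3}\Bigr)\Bigr]\exp(-G-e^{-G})\,dG .
\end{gather*}
The density $\exp(-G-e^{-G})$ has total mass $1$, mean $\gamma_E$ and a finite second
moment. For large $k$ the range $z<z_k/2$ has $G<-z_k/3$. It contributes at most
$k{\cal N}\exp(-e^{z_k/3})$ to $kI(k)$, which is negligible because
$k\lesssim e^{z_k}$. Hence $kI(k)=z_k^{-1}-\gamma_Ez_k^{-2}+O(z_k^{-3})$, and
(\ref{strong}) follows.

\subsection{Integrated equations and range of validity}

The model (\ref{model}) omits elastic scattering and pair annihilation of the
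$X$-bosons. The integrated equations describe the opposite case, in which scattering
maintains kinetic equilibrium. Without off-shell scattering terms, the asymmetry
equations of \cite{HRS} have the form (\ref{lin}), with $d\nu$ a unit point mass and
\[
h=h_0=H=z^2K_2(z),\qquad\gamma=KzK_1(z)/K_2(z).
\]
Gauge annihilation changes only the source $S\ge0$.

In this case (\ref{eq0}) holds, $h_1=0$, $w/\gamma=H$ and $H(0)=2<\pi^2/3$. Also
$D=\gamma/(Kz)$, so (\ref{lag}) holds and gives $\tilde h\lesssim\omega$ for $K\ge1$.
The double integral in (\ref{tilde}) is at most $H(0)$. The proof of the first
inequality in (\ref{main}) uses $S$ only through $\int S\,dz$. It therefore applies
to these equations, and for annihilation of any strength
\[
|Q(\infty)-Q_*(\infty)|\lesssim|\varepsilon|\,\min(K,K^{-1})\,\kappa_0(\lambda K)
\int_0^\infty S\,dz .
\]
This is an absolute bound. We claim no relative bound when annihilation dominates.

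All results are of first order in the $CP$ asymmetry and are for a fixed
radiation-dominated background. Off-shell scatterings that violate baryon number are
not included. The constants in the estimates have not been evaluated numerically.
For $K$ of order one, (\ref{main}) therefore gives no small parameter, and one should
use the series (\ref{series}), whose terms are bounded explicitly.

\begin{thebibliography}{99}
\bibitem{I} Yu.G. Ignat'ev, K. Alsmadi, Gravitation \& Cosmology {\bf 11}, 252
(2005); arXiv:1012.5619.
\bibitem{II} Yu.G. Ignat'ev, K. Alsmadi, Gravitation \& Cosmology {\bf 11}, 363
(2005); arXiv:1012.5623.
\bibitem{III} Yu.G. Ignat'ev, K. Alsmadi, arXiv:1012.5626.
\bibitem{FOT} J.N. Fry, K.A. Olive, M.S. Turner, Phys. Rev. D {\bf 22}, 2953, 2977
(1980).
\bibitem{HKRW} J.A. Harvey, E.W. Kolb, D.B. Reiss, S. Wolfram, Nucl. Phys. B
{\bf 201}, 16 (1982).
\bibitem{HRS} T. Hambye, M. Raidal, A. Strumia, {\it Efficiency and maximal
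CP-asymmetry of scalar triplet leptogenesis}, hep-ph/0510008.
\bibitem{HKO} T. H\"allgren, T. Konstandin, T. Ohlsson, {\it Triplet leptogenesis in
left-right symmetric seesaw models}, arXiv:0710.2408.
\bibitem{ADH} D. Aristizabal Sierra, M. Dhen, T. Hambye, {\it Scalar triplet
flavored leptogenesis: a systematic approach}, arXiv:1401.4347.
\bibitem{BH} A. Basb\o ll, S. Hannestad, {\it Decay of heavy Majorana neutrinos using
the full Boltzmann equation including its implications for leptogenesis},
hep-ph/0609025.
\bibitem{HPW} F. Hahn-Woernle, M. Pl\"umacher, Y.Y.Y. Wong, {\it Full Boltzmann
equations for leptogenesis including scattering}, arXiv:0907.0205.
\bibitem{BDP} W. Buchm\"uller, P. Di Bari, M. Pl\"umacher, {\it Leptogenesis for
pedestrians}, hep-ph/0401240.
\bibitem{BW} D. B\"odeker, M. W\"ormann, {\it Non-relativistic leptogenesis},
arXiv:1311.2593.
\bibitem{CW} D. Cappelletti, C. Wiuf, {\it Uniform approximation of solutions by
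elimination of intermediate species in deterministic reaction networks},
arXiv:1609.01405.
\bibitem{FS} G. Favre, C. Schmeiser, J. Stat. Phys. {\bf 178}, 1319 (2020).
\bibitem{MMP} P. Michel, S. Mischler, B. Perthame, J. Math. Pures Appl. {\bf 84},
1235 (2005).
\end{thebibliography}

\end{document}
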